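# A sharp criterion for pointwise differentiability in nonstationary Stokes systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonstationary Stokes systems in divergence form whose viscosity tensor is merely measurable in time. Suppose that the spatial mean oscillation of the tensor at one point is square-Dini. We prove that weak solutions are spatially differentiable there provided an explicit linear functional of the tensor is integrable in time. This condition is also necessary for tensors acting on the strain and, in dimensions $n\ge3$, for the operators $D_i(a^{ij}D_j)$. In particular, $L^1$-Dini mean oscillation at a single point suffices. We also obtain interior spatial $C^1$ estimates for a class containing viscosities that have Dini mean oscillation at no point. The results strengthen the pointwise $C^{1,\alpha}$ theorem of R. Dong and Li and go beyond the $L^2$-Dini condition of H. Dong and Kwon.

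## 1. Introduction

Let $n\ge2$ and $Q_r=B_r\times(-r^2,0)$. We consider

$$
u_t-\operatorname{div}(ADu)+\nabla p=\operatorname{div}f,\qquad \operatorname{div}u=g\qquad\text{in }Q_1. \tag{1.1}
$$

Here $(Du)_{ij}=D_ju_i$ and $\operatorname{curl}u=Du-(Du)^T$. The coefficient $A(x,t)$ is a measurable linear map on $n\times n$ matrices. For some $\lambda\in(0,1]$ we assume

$$
|AX|\le\lambda^{-1}|X|\ \text{ for all }X,\qquad AX:X\ge\lambda|X^{\rm sym}|^2\ \text{ if }\operatorname{tr}X=0. \tag{E}
$$

We say that $A$ is of *scalar type* if $(AX)_{ki}=a^{ij}X_{kj}$. We say it is of *strain type* if $AX=AX^{\rm sym}$, as for the Newtonian law $AX=2\nu X^{\rm sym}$.

Let $f,g\in L^2(Q_1)$. A *weak solution* is a field $u\in L^\infty_tL^1_x\cap L^2_tH^1_x$ with $\operatorname{div}u=g$ that satisfies the first equation against divergence-free test fields. Nothing is assumed about the pressure.

**Notation.** We write $(F)_E$ for the mean of $F$ over $E$. Means over balls are taken at fixed time. Put $r_j=2^{-j}$ and $I_j=(-r_j^2,-r_{j+1}^2]$. For $q=1,2$ set

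$$
\|F\|_{q,r}=(|F|^q)_{Q_r}^{1/q},\qquad \langle F\rangle_r=\operatorname*{ess\,sup}_{-r^2<t<0}(|F|^2)_{B_r}^{1/2},
$$

$$
\omega_q(F;r)=\|F-(F)_{B_r}\|_{q,r},\qquad \sigma_q(r)=\operatorname*{ess\,sup}_{-r^2<t<0}\big(|g-(g)_{B_r}|^q\big)_{B_r}^{1/q}.
$$

For $r\le1/2$, let $\omega_q^*$ and $\sigma_q^*$ be the suprema of these quantities when the origin is replaced by an arbitrary point of $Q_{1/2}$. Summability of $\omega_q(F;r_j)$ is equivalent to the Dini condition $\int_0\omega_q(F;r)\,dr/r<\infty$. A *modulus* is a bounded nondecreasing function that tends to $0$ at $0$.

We call $u$ *differentiable at the origin* if there are bounded $a(t)$, $b(t)$ with

$$
\langle u-a(t)-b(t)x\rangle_r=o(r).
$$

Serrin's solutions $u=c(t)\nabla h(x)$, with $h$ harmonic [S], show that $a$ and $b$ must be allowed to depend on $t$.

### Previous results

R. Dong and Li [DL] treated coefficients of scalar type. They assumed $|A(x,t)-A(0,t)|\le Cr^\alpha$ in $Q_r$, $\omega_2(f;r)\le Cr^\alpha$, and a bound on the $L^q$ means of $\nabla g$ with $q>n/(1-\alpha)$. They proved $\langle u-a-bx\rangle_r\le Cr^{1+\alpha}$ and a pointwise $C^{\alpha,\alpha/2}$ estimate for the vorticity. The nondivergence analogue is in [DLW].

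H. Dong and Kwon [DK] proved spatial $C^1$ and Schauder estimates for coefficients of $L^2$-Dini mean oscillation, that is, $\sum_j\omega_2^*(A;r_j)<\infty$. To my knowledge, this is the weakest hypothesis on the coefficients previously known to give spatial differentiability for (1.1). Uniform $L^1$-Dini mean oscillation is known to suffice for elliptic equations [DKi] and for stationary Stokes systems [CD].

### New results

Fix a *reference tensor* $\bar A(t)$ satisfying (E). Put

$$
\rho(x,t)=\max\{|x|,\sqrt{-t}\},\qquad d\mu=\rho^{-n-2}\,dx\,dt,
$$

and let $\mathbb P$ be the Leray projection on $\mathbb R^n$. Given a matrix field $F\in L^2(Q_1)$ and $s\in(-1,0)$, solve

$$
U_t=\mathbb P\operatorname{div}(\bar ADU)\quad(t>s),\qquad U(s)=\mathbb P\operatorname{div}(1_{B_1}F(\cdot,s)).
$$

Define the *drift* $m_F(s)=DU(0,0)$. By Lemma 2.2,

$$
m_F(s)=\int_{B_1}K(y,s)F(y,s)\,dy,\qquad |K|\le C\rho^{-n-2},
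$$

where $K$ depends only on $\bar A$. The drift of $A$ is the linear map

$$
M(s)X=m_{(A-\bar A)X}(s).
$$

We take the operator norm $|M(s)|$ on trace-free matrices if $g=0$, and on all matrices otherwise. Our two conditions are

$$
\text{(S)}\quad\int_{Q_1}|A-\bar A|^2\,d\mu<\infty,\qquad\qquad\text{(V)}\quad\int_{-1}^0|M(s)|\,ds<\infty.
$$

By Lemma 2.1, (S) holds for a suitable $\bar A$ whenever $\sum_j\omega_2(A;r_j)^2<\infty$. To measure the data, put

$$
[F]_r=\|F\|_{L^2(Q_r,\mu)}+\int_{-r^2}^0|m_F|\,dt,\qquad
\{g\}_r=\sum_{r_j\le r}\sigma_1(r_j)+\Big(\sum_{r_j\le r}\sigma_2(r_j)^2\Big)^{1/2}.
$$

Define $[A-\bar A]_r$ in the same way, with $M$ in place of $m_F$.

**Theorem A.** *Assume (E), (S) and (V). Let $u$ be a weak solution, and suppose that for some $\bar f\in L^2(-1,0)$*

$$
\mathcal N:=\|u\|_{L^\infty_tL^1_x(Q_1)}+[f-\bar f]_1+\{g\}_1<\infty .
$$

*Then there are functions $a,b$ on $(-1/4,0)$ and a constant matrix $\Omega$, with $|a|+|b|+|\Omega|\le C\mathcal N$, such that*

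$$
\mathcal E(r):=\frac1r\langle u-a(t)-b(t)x\rangle_r+\|Du-b\|_{2,r}+\|\operatorname{curl}u-\Omega\|_{2,r}\longrightarrow0\quad(r\to0).
$$

*The constant $C$ depends only on $n$, $\lambda$ and a modulus majorizing $[A-\bar A]_r$. The rate of convergence depends in addition only on a bound for $\mathcal N$ and a modulus majorizing $[f-\bar f]_r+\{g\}_r$.*

**Corollary A′.** *If (E) holds and $\int_0^1\omega_1(A;r)\,dr/r<\infty$, then (S) and (V) hold for a suitable $\bar A$.*

Thus $L^1$-Dini mean oscillation at one point suffices, with no continuity or smallness assumption elsewhere. The next theorem shows that (V) is the exact condition.

**Theorem B.** *Assume (E) and (S), and let $f=0$, $g=0$. Suppose that $A$ and $\bar A$ are both of strain type, or that $n\ge3$ and both are of scalar type. The following are equivalent.*

1. *Condition (V) holds.*
2. *Every weak solution is differentiable at the origin.*
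3. *There is a modulus $\vartheta$ with the following property. Every weak solution with $p\in L^2(Q_1)$ and $\|u\|_{L^\infty_tL^2_x}+\|Du\|_{L^2}\le1$ satisfies $\langle u-a-bx\rangle_r\le r\vartheta(r)$ for some $a(t),b(t)$ and all $r\le1/2$.*

For power moduli we obtain the following rates.

**Theorem C.** *Assume (E), let $0<\alpha<1$, and suppose $\omega_2(f;r)+\sigma_2(r)\le L_1r^\alpha$ for $r\le1$. Let $u$ be a weak solution and $\mathcal N=\|u\|_{L^\infty_tL^1_x}+L_1$.*

1. *If $\omega_2(A;r)\le L_0r^\alpha$ for $r\le 1$, then $\mathcal E(r)\le C\mathcal Nr^\alpha$.*
2. *If only $\omega_1(A;r)\le L_0r^\alpha$ for $r\le1$, then $\|u-a(t)-b(t)x\|_{1,r}\le C\mathcal Nr^{1+\alpha}$ for suitable $a,b$.*

*In both conclusions $r\le1/2$, $|a|+|b|\le C\mathcal N$ and $C=C(n,\lambda,\alpha,L_0)$.*

Part 1 contains the main theorem of [DL]. It allows general tensors, replaces the uniform oscillation of $A$ by a mean oscillation, and uses no derivative of $g$. It also removes the vorticity norm from the right-hand side.

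For interior estimates, we write $F\in\mathcal D$ if $\sum_{j\ge1}\omega_2^*(F;r_j)^2<\infty$ and at least one of the following holds:

- **(a)** $\sum_{j\ge1}\omega_1^*(F;r_j)<\infty$.
- **(b)** $F$ has an extension with $\sum_{k\ge0}\|\Delta_kF\|_{L^\infty(\mathbb R^{n+1})}<\infty$, where $\Delta_k$ are the inhomogeneous Littlewood–Paley blocks in $x$.

Let $\|F\|_{\mathcal D}$ be the $\ell^2$ norm of $\omega_2^*(F;r_j)$ plus the sum in (a) or (b). Every function of $L^2$-Dini mean oscillation lies in $\mathcal D$. So does every bounded function satisfying (a), since $\omega_2^2\le2\|F\|_\infty\omega_1$.

**Theorem D.** *Assume (E), $A,f\in\mathcal D$, and*

$$
\{g\}^*:=\sum_{j\ge1}\sigma_1^*(r_j)+\Big(\sum_{j\ge1}\sigma_2^*(r_j)^2\Big)^{1/2}<\infty.
$$

*Then every weak solution satisfies*

$$
\|Du\|_{L^\infty(Q_{1/2})}\le C(n,\lambda,A)\big(\|u\|_{L^\infty_tL^1_x(Q_1)}+\|f\|_{\mathcal D}+\{g\}^*\big).
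$$

*For a.e. $t\in(-1/4,0)$, $Du(\cdot,t)$ is continuous in $B_{1/2}$, with a modulus independent of $t$. The vorticity is uniformly continuous in $Q_{1/2}$.*

Section 7 gives a viscosity in $\mathcal D$ that has Dini mean oscillation at no point. It also makes (V) explicit for radial viscosities.

**Method and credit.** The error made by freezing the coefficients splits into a linear part and a quadratic part. The linear part is the drift. The quadratic part is controlled by (S). This leads to an ordinary differential equation for an averaged gradient.

Reducing differentiability to an ODE under a square-Dini hypothesis is an idea of Maz'ya and McOwen [MM], who treated scalar elliptic equations with a square-Dini modulus of continuity. Conditions like ours also appear in the Teichmüller–Wittich–Belinskii theorem and its refinement in [GM]. We use Wolf's local pressure projection [W] in Lemma 2.4, and we patch approximations over the intervals $I_j$ as in [DL]. For necessity, we use Serrin's solutions as controls in the ODE.

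## 2. Preliminaries

Put $\Sigma_r=\mathbb R^n\times(-r^2,0)$ and $\Sigma=\Sigma_1$. Directly from the definition of $\mu$,

$$
\int_{Q_{r_k}}|F|^q\,d\mu\approx\sum_{j\ge k}\|F\|_{q,r_j}^q,\qquad \mu(\Sigma_r\setminus Q_{\sqrt r})\le Cr,\qquad\mu(\mathbb R^n\times I_j)\le C. \tag{2.1}
$$

The bound on $K$ and the Cauchy–Schwarz inequality therefore give

$$
\int_{-r^2}^0|m_F|\,dt\le C\|F\|_{L^1(Q_{\sqrt r},\mu)}+C\sqrt r\,\|F\|_{L^2(Q_1,\mu)}. \tag{2.2}
$$

**Lemma 2.1 (patching).** *Let $P_j(x,t)$ be polynomials in $x$ of degree at most $d$, where $(q,d)$ is $(1,0)$, $(2,0)$ or $(1,1)$. Set $P=P_j$ for $t\in I_j$. Then*

$$
\|F-P\|_{q,r_j}\le C\sum_{i\ge j}2^{j-i}\|F-P_i\|_{q,r_i}.
$$

*Proof.* On $Q_{r_j}$ we have

$$
P-P_j=\sum_{i\ge j}(P_{i+1}-P_i)1_{\{t>-r_{i+1}^2\}}.
$$

By equivalence of norms on polynomials, the $\|\cdot\|_{q,r_j}$ norm of the $i$-th term is at most $C2^{(i-j)(d-2/q)}\|P_{i+1}-P_i\|_{q,r_{i+1}}$. Now use $d-2/q\le-1$ and the triangle inequality. ∎

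The *canonical reference* of $F$ is $\bar F(t)=(F)_{B_{r_j}}(t)$ for $t\in I_j$. It satisfies

$$
\|F-\bar F\|_{q,r_j}\le C\sum_{i\ge j}2^{j-i}\omega_q(F;r_i). \tag{2.3}
$$

The canonical reference of $A$ satisfies (E) and has the same type as $A$.

*Proof of Corollary A′.* By (2.1) and (2.3), $A-\bar A\in L^1(Q_1,\mu)$. Since it is bounded, (S) follows. Then (2.2) gives (V). ∎

For divergence-free $V\in H^1(\mathbb R^n)$ we have $\|DV\|_2^2=2\|(DV)^{\rm sym}\|_2^2$. Hence, if $A$ satisfies (E) on $\Sigma$ and $F\in L^2(\Sigma)$, the problem

$$
v_t=\mathbb P\operatorname{div}(ADv+F),\qquad\operatorname{div}v=0,\qquad v(-1)=0 \tag{2.4}
$$

has a unique solution $v\in C([-1,0];L^2)\cap L^2_tH^1_x$, and

$$
\sup_t\|v(t)\|_2+\|Dv\|_{L^2(\Sigma)}\le C\|F\|_{L^2(\Sigma)}. \tag{2.5}
$$

When $A=\bar A(t)$ we denote this solution by $\mathcal SF$.

**Lemma 2.2 (the frozen kernel).** *We have*

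$$
\mathcal SF(x,t)=\int_{-1}^t\!\int\Theta(x-y,t,s)F(y,s)\,dy\,ds\quad\text{a.e.},
$$

*where $\Theta$ is divergence free and has mean zero in $x$, and*

$$
|D_x^l\partial_t^i\Theta(x,t,s)|\le C_l\,(|x|+\sqrt{t-s})^{-n-1-l-2i},\qquad l\ge0,\ i\in\{0,1\}. \tag{2.6}
$$

*The kernel $K(y,s)=D_x\Theta(-y,0,s)$ has mean zero in $y$ and satisfies $|K|\le C\rho^{-n-2}$. Moreover:*

1. *There is a kernel $K'$ with these same two properties such that $\int K\bar A(s)D^2\Delta^{-1}h\,dy=\int K'h\,dy$ for all $h\in L^2(\mathbb R^n)$.*
2. *For bounded $F$ and $k\ge0$, $\ |\int K\Delta_kF\,dy|\le C4^ke^{-c4^k|s|}\|\Delta_kF\|_\infty$.*

*Proof.* Let $P(\xi)$ be the projection onto $\xi^\perp$. Define the real matrix $\mathcal L(t,\xi)$ by

$$
\mathcal L\eta=P\big[\bar A(t)(P\eta\otimes\xi)\big]\xi+|\xi|^2(I-P)\eta .
$$

It is smooth and homogeneous of degree 2 in $\xi\ne0$. By (E), $\mathcal L\eta\cdot\eta\ge\frac\lambda2|\xi|^2|\eta|^2$.

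Let $\Phi(t,s,\xi)$ solve $\partial_t\Phi=-\mathcal L\Phi$ with $\Phi(s,s,\xi)=I$, and put $\tau=t-s$. Then $|\Phi|\le e^{-\lambda\tau|\xi|^2/2}$. Differentiating in $\xi$ and using Duhamel's formula inductively gives

$$
|\partial_\xi^\gamma\Phi|\le C_\gamma|\xi|^{-|\gamma|}(1+\tau|\xi|^2)^{|\gamma|}e^{-\lambda\tau|\xi|^2/2}.
$$

The Fourier transform of (2.4) shows that $\Theta$ has the symbol $X\mapsto i\Phi PX\xi$.

Thus each kernel in the statement has a symbol whose derivatives of order $\gamma$ are bounded by $C_\gamma|\xi|^{d-|\gamma|}e^{-c\tau|\xi|^2}$. Here $d=1+l+2i$ in (2.6), and $d=2$ for $K$ and $K'$. By integration by parts, the piece of the kernel at frequency $|\xi|\approx2^k$ is bounded by

$$
C_N2^{k(n+d)}e^{-c4^k\tau}(1+2^k|x|)^{-N}\qquad\text{for every }N.
$$

Summing over $k\in\mathbb Z$ gives the pointwise bounds. Integrating the relevant pieces in $x$ gives assertion 2. The kernels are integrable and their symbols tend to $0$ at $\xi=0$, so their means vanish. ∎

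**Lemma 2.3 (local energy).** *Suppose $\operatorname{div}V=0$ and $V_t+\nabla\pi=\operatorname{div}(ADV+R)$ in $Q_r$, with $V,\pi\in L^2(Q_r)$. Let $\eta$ be smooth and vanish near the parabolic boundary, with $0\le\eta\le1$ and $|D\eta|^2+|\eta_t|\le\Lambda^2$. If $DV$ and $R$ are square integrable near $\operatorname{supp}\eta$, then, with norms in $L^2(Q_r)$,*

$$
\|\eta DV\|^2\le C\big(\|\eta R\|^2+\Lambda^2\|V\|^2+\Lambda\|\pi\|\|V\|\big).
$$

*Proof.* Test with $\eta^2V$. This is allowed because $\partial_t(\eta V)\in L^2_tH^{-1}_x$. The pressure contributes $2\iint\pi\eta\,V\cdot D\eta$. For the principal term use (E) and the identity

$$
2\int\eta^2|(DV)^{\rm sym}|^2=\int\eta^2|DV|^2-\int D_j(\eta^2)\,V_iD_iV_j .
$$

Young's inequality absorbs the remaining terms that contain $\eta DV$. ∎

**Lemma 2.4 (Caccioppoli inequality).** *A weak solution with $g=0$ satisfies*

$$
\|Du\|_{L^2(Q_{3/4})}\le C\big(\|u\|_{L^\infty_tL^1_x(Q_1)}+\|f\|_{L^2(Q_1)}\big).
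$$

*Proof.* Let $3/4\le r<r'\le1$ and $B=B_{r'}$. For $\Psi\in H^{-1}(B)$, let $\pi[\Psi]$ be the mean-zero pressure in the stationary problem

$$
-\Delta\psi+\nabla\pi=\Psi,\qquad \operatorname{div}\psi=0,\qquad \psi\in H_0^1(B).
$$

The classical estimates [Ga, Ch. IV] are $\|\pi[\Psi]\|_2\le C\|\Psi\|_{H^{-1}}$ and $\|\nabla\pi[\Psi]\|_2\le C\|\Psi\|_2$. The operator $\Psi\mapsto\Psi-\nabla\pi[\Psi]$ kills every $\Psi$ that vanishes on divergence-free test fields.

Put $Y=\nabla\pi[u(t)]$ and $V=u-Y$. The field $Y$ is harmonic and divergence free in $x$. Apply the preceding operator to the equation, after integrating it against a test function of $t$. This gives

$$
V_t+\nabla\pi=\operatorname{div}(ADV+ADY+f),\qquad\pi=\pi[\operatorname{div}(ADu+f)].
$$

Use Lemma 2.3 with $\eta=1$ on $Q_r$ and $\Lambda=C/(r'-r)$. Harmonicity gives $\|\eta DY\|\le2\Lambda\|Y\|$, and so

$$
\|Du\|_{L^2(Q_r)}\le\tfrac14\|Du\|_{L^2(Q_{r'})}+C\Lambda\|u\|_{L^2(Q_{r'})}+C\|f\|_2 .
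$$

Insert the inequality $\|u\|_{L^2(B)}\le\epsilon\|Du\|_{L^2(B)}+C\epsilon^{-n/2}\|u\|_{L^1(B)}$ with $\epsilon=c/\Lambda$. The right-hand side becomes

$$
\tfrac12\|Du\|_{L^2(Q_{r'})}+C(r'-r)^{-1-n/2}\|u\|_{L^\infty_tL^1_x}+C\|f\|_2 .
$$

Iterating along the radii $1-\theta^i/4$, where $\theta<1$ and $\theta^{1+n/2}>1/2$, proves the claim. ∎

## 3. The whole-space problem

In this section $A$ satisfies (E) on $\Sigma$, the field $v$ solves (2.4), and $\bar F\in L^2(-1,0)$ is arbitrary. Put

$$
A^\circ=A-\bar A,\qquad F^\circ=F-\bar F,\qquad G=A^\circ Dv+F^\circ,\qquad N_0=\|F\|_{L^2(\Sigma)}+\|\bar F\|_{L^2(-1,0)} .
$$

Then $v=\mathcal S(G+\bar F)$ and $\|G+\bar F\|_{L^2(\Sigma)}\le CN_0$. Since $\Theta$ has mean zero, $v$ is the potential of $G$ with kernel $\Theta$. We split it into a near part and a far part:

$$
V_j=\mathcal S(1_{Q_{r_j}}G),\qquad Z_j=v-V_j=\iint_{(\Sigma\setminus Q_{r_j})\cap\{s<t\}}\Theta(x-y,t,s)G(y,s)\,dy\,ds .
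$$

Our averaged gradient is the trace-free matrix

$$
\beta(t)=\int_{-1}^t\!\int_{\mathbb R^n}K(y,s)G(y,s)\,dy\,ds,\qquad\beta_j=\beta(-r_j^2).
$$

It is locally absolutely continuous on $[-1,0)$. Finally, set

$$
e_j=\|G\|_{2,r_j},\quad d_j=\|G\|_{1,r_j},\quad\kappa_j=\|A^\circ\|_{2,r_j},\quad\phi_j=\|F^\circ\|_{2,r_j},\quad T_j=2^{-j}N_0+\sum_{i=0}^j2^{i-j}e_i .
$$

Note that $T_{j+1}=\frac12T_j+e_{j+1}$ and $T_0\le CN_0$.

**Lemma 3.1.** *For $j\ge0$ the following estimates hold, with $C=C(n,\lambda)$:*

$$
|\beta(t)-\beta_j|\le CT_j\quad\text{for }t\in I_j, \tag{3.1}
$$

$$
|DZ_j-\beta_j|\le CT_j,\qquad|D^2Z_j|\le C\Big(N_0+\sum_{i<j}\frac{d_i}{r_i}\Big)\quad\text{in }Q_{3r_j/4}, \tag{3.2}
$$

$$
\|Dv-\beta_j\|_{2,r_j}+r_j^{-1}\langle v-Z_j(0,t)-\beta_jx\rangle_{r_{j+1}}\le CT_j, \tag{3.3}
$$

$$
\|V_j\|_{1,r_j}\le Cr_jd_j,\qquad d_j\le\|A^\circ\|_{1,r_j}|\beta_j|+C\kappa_jT_j+\|F^\circ\|_{1,r_j}. \tag{3.4}
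$$

*Moreover, for every $\epsilon>0$,*

$$
T_{j+1}\le\big(\tfrac12+\epsilon+C_\epsilon\kappa_j\big)T_j+C_\epsilon\big(\kappa_j|\beta_j|+\phi_j\big). \tag{3.5}
$$

*Proof.* **The far part.** Decomposing into $\Sigma\setminus Q_1$ and the shells $Q_{r_i}\setminus Q_{r_{i+1}}$ gives

$$
\iint_{\Sigma\setminus Q_{r_j}}|G|\rho^{-n-3}\le C\Big(N_0+\sum_{i<j}\frac{d_i}{r_i}\Big)\le\frac{CT_j}{r_j},\qquad\int_{\Sigma_{r_j}\setminus Q_{r_{j+1}}}|G|\,d\mu\le CT_j. \tag{3.6}
$$

For the second bound, note that the part of the $i$-th shell lying in $\Sigma_{r_j}$ has volume at most $Cr_i^nr_j^2$. By Cauchy–Schwarz it contributes at most $C2^{i-j}e_i$. The region $|y|\ge1$ contributes at most $Cr_jN_0$. This second bound implies (3.1).

If $(x,t)\in Q_{3r_j/4}$, $(y,s)\notin Q_{r_j}$ and $s<t$, then $|x-y|+\sqrt{t-s}\ge\rho(y,s)/4$. So (2.6) and (3.6) give the bound on $D^2Z_j$. Next,

$$
DZ_j(x,t)-\beta_j=\iint_{s<-r_j^2}\big[D\Theta(x-y,t,s)-D\Theta(-y,0,s)\big]G+\int_{-r_j^2}^t\int_{|y|\ge r_j}D\Theta(x-y,t,s)G .
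$$

The bracket is bounded by $Cr_j\rho^{-n-3}$, and the last kernel by $C\rho^{-n-2}$. Thus (3.6) proves (3.2).

**The near part.** By (2.5),

$$
\|DV_j\|_{2,r_j}+r_j^{-1}\langle V_j\rangle_{r_j}\le Ce_j.
$$

Together with (3.2), this bounds the second term in (3.3). For $j\ge1$, write on $Q_{r_j}$

$$
Dv-\beta_j=DV_{j-1}+(DZ_{j-1}-\beta_{j-1})+(\beta_{j-1}-\beta_j).
$$

Since $T_{j-1}\le2T_j$, this bounds the first term in (3.3). For $j=0$ use (2.5) and $\beta_0=0$.

The first estimate in (3.4) follows from $\|\Theta(\cdot,t,s)\|_{L^1}\le C(t-s)^{-1/2}$. The second follows from

$$
G=A^\circ\beta_j+A^\circ(Dv-\beta_j)+F^\circ,
$$

the Cauchy–Schwarz inequality and (3.3).

**The recursion.** The tensor $A^\circ$ need not be small in $L^\infty$, so we use the ellipticity of $A$ itself. Put $R=A^\circ DZ_j+F^\circ$, so that $G=A^\circ DV_j+R$. By (3.2),

$$
\|R\|_{2,3r_j/4}\le C\big(\kappa_j(|\beta_j|+T_j)+\phi_j\big). \tag{3.7}
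$$

Rescale so that $r_j=1$. Then

$$
\partial_tV_j+\nabla\pi=\operatorname{div}(\bar ADV_j+G)=\operatorname{div}(ADV_j+R)\quad\text{in }Q_1,
$$

where $\pi=\Delta^{-1}\operatorname{div}\operatorname{div}(\bar ADV_j+1_{Q_1}G)$ satisfies $\|\pi\|_2\le Ce_j$. Also $\|V_j\|_{L^2(Q_1)}\le Ce_j$. Lemma 2.3 gives

$$
\|DV_j\|_{2,1/2}^2\le C\|R\|_{2,3/4}^2+Ce_j\|V_j\|_{L^2(Q_1)} .
$$

By (2.5) and the parabolic Sobolev inequality, $\|V_j\|_{L^{2+4/n}(Q_1)}\le Ce_j$. Interpolating with the $L^1$ bound in (3.4) gives $\|V_j\|_{L^2(Q_1)}\le\epsilon'e_j+C_{\epsilon'}d_j$ for every $\epsilon'>0$. Since $|G|\le C|DV_j|+|R|$, Young's inequality yields, in the original scale,

$$
e_{j+1}\le\epsilon e_j+C_\epsilon d_j+C\|R\|_{2,3r_j/4}.
$$

Now (3.4), (3.7) and $e_j\le T_j$ give (3.5). ∎

Define

$$
\delta_k=\|A^\circ\|_{L^2(\Sigma_{r_k},\mu)},\qquad\widetilde M(t)=\int_{\mathbb R^n}KA^\circ\,dy,\qquad\widetilde m(t)=\int_{\mathbb R^n}KF^\circ\,dy,\qquad\beta_l^*=\sup_{t\le-r_l^2}|\beta(t)| .
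$$

The norm of $\widetilde M$ is taken on trace-free matrices. For the rest of this section assume $\delta_0<\infty$. Then $\delta_k\to0$, $\kappa_j\le C\delta_j$ and $\|\kappa\|_{\ell^2}\le C\delta_0$. Constants may now depend on a majorant of $(\delta_k)$ that tends to zero.

Fix $\theta\in(1/2,1)$ and choose $\epsilon<\theta-1/2$. The first factor in (3.5) is then bounded for all $j$, and is at most $\theta$ for large $j$. Iteration gives

$$
T_j\le C_\theta\Big(\theta^jN_0+\sum_{i<j}\theta^{j-i}(\kappa_i|\beta_i|+\phi_i)\Big). \tag{3.8}
$$

**Lemma 3.2 (the ODE).** *We have $\beta'=\widetilde M\beta+\widetilde m+h$, where for $k<l$*

$$
\int_{-r_k^2}^{-r_l^2}|h|\,dt\le C\delta_k\big(N_0+\|\phi\|_{\ell^2}+\beta_l^*\big). \tag{3.9}
$$

*Proof.* The equation holds with $h(t)=\int KA^\circ(Dv-\beta(t))\,dy$. Put $W=(Dv-\beta)1_{\{t\le-r_l^2\}}$. By Cauchy–Schwarz, the left side of (3.9) is at most $C\delta_k\|W\|_{L^2(\Sigma,\mu)}$.

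For $-r_j^2<t\le-r_l^2$, (3.1) gives

$$
|\beta(t)-\beta_j|\le C\sum_{j\le i<l}T_i1_{\{t>-r_i^2\}}.
$$

With (3.3) this yields $\|W\|_{2,r_j}\le C\sum_{j\le i<l}2^{j-i}T_i$. The case $j=0$ of the displayed bound, together with (2.5), also gives

$$
\|W\|_{L^2(\Sigma\setminus Q_1,\mu)}\le CN_0+C\sum_{i<l}2^{-i}T_i.
$$

By (2.1), Young's convolution inequality and (3.8),

$$
\|W\|_{L^2(\Sigma,\mu)}\le C\Big(\sum_{j<l}T_j^2\Big)^{1/2}\le C\big(N_0+\|\phi\|_{\ell^2}+\beta_l^*\big).\qquad∎
$$

**Proposition 3.3.** *Suppose also that $\widetilde M\in L^1(-1,0)$ and $N_1:=N_0+\|\phi\|_{\ell^2}+\|\widetilde m\|_{L^1}<\infty$. Then $\beta$ has a limit $\beta_\infty$ at $t=0$, and*

$$
\varepsilon_j:=\sup_{i\ge j}\big(T_i+|\beta_i-\beta_\infty|\big)\longrightarrow0.
$$

*There is a function $a^v$ on $(-1/4,0)$ such that*

$$
r_j^{-1}\langle v-a^v-\beta_\infty x\rangle_{r_{j+1}}+\|Dv-\beta_\infty\|_{2,r_j}\le C\varepsilon_j. \tag{3.10}
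$$

*The quantities $|\beta|$, $T_j$, $|a^v|$, and $|Z_j(0,t)|$ for $t>-r_{j+1}^2$, are all at most $CN_1$. Here $C$ also depends on a modulus majorizing $\int_{-r^2}^0|\widetilde M|$.*

*Proof.* Choose $k$ with $\int_{-r_k^2}^0|\widetilde M|+C\delta_k\le1/2$, where $C$ is the constant in (3.9). By Lemma 3.2,

$$
\beta_l^*\le\beta_k^*+\tfrac12\beta_l^*+CN_1\qquad(l>k).
$$

The definition of $\beta$ gives $\beta_k^*\le C_kN_0$. Hence $|\beta|\le CN_1$. By (3.8), $T_j\le CN_1$ and $T_j\to0$. Lemma 3.2 now gives, for every $j$,

$$
\int_{-r_j^2}^0|\beta'|\le CN_1\Big(\delta_j+\int_{-r_j^2}^0|\widetilde M|\Big)+\int_{-r_j^2}^0|\widetilde m| . \tag{3.11}
$$

So $\beta_\infty$ exists and $\varepsilon_j\to0$.

Set $a^v(t)=Z_j(0,t)$ for $t\in I_{j+1}$. Compare (3.3) for $j$ and $j+1$ by averaging over $B_{r_{j+2}}$. This gives

$$
|Z_{j+1}(0,t)-Z_j(0,t)|\le Cr_j\varepsilon_j\qquad\text{for a.e. }t>-r_{j+2}^2.
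$$

Also $|Z_0(0,t)|\le CN_0$ for $t>-1/4$, by (3.3) and (2.5). Summing these bounds proves the remaining assertions. ∎

## 4. Proof of Theorem A

Subtracting $\bar f(t)$ from $f$ does not change the equation, so we assume $\bar f=0$. Testing $\operatorname{div}u=g$ with a fixed bump function gives $\|g\|_{L^\infty_tL^2_x}\le C\mathcal N$.

### Step 1. The divergence

Let $\Gamma$ be the fundamental solution of $\Delta$, and let $w=\nabla\Gamma*(1_{B_1}g)$ at each time. Then $\|w(t)\|_{L^2(B_1)}+\|Dw(t)\|_{L^2(\mathbb R^n)}\le C\mathcal N$. Put

$$
s_j=\sum_{i\ge0}2^{-|i-j|}\sigma_2(r_i).
$$

We claim that there is $\ell=a^w(t)+b^w(t)x$, with $|a^w|+|b^w|\le C\mathcal N$, such that

$$
\|Dw-b^w\|_{2,r_{j+1}}\le Cs_j,\qquad\langle w-\ell\rangle_{r_{j+1}}\le Cr_j\Big(s_j+\sum_{i\ge j}\sigma_1(r_i)\Big), \tag{4.1}
$$

$$
\int_{-r_k^2}^0|m_{\bar A(Dw-b^w)}|\,dt\le C\mathcal Nr_k^2+C\sum_{i\ge0}\min\{1,4^{i-k}\}\,\sigma_1(r_i). \tag{4.2}
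$$

For $t>-r_j^2$ put $g_j=(g)_{B_{r_j}}$ and

$$
w_j=\nabla\Gamma*\big(g_j1_{B_{r_j}}+g1_{B_1\setminus B_{r_j}}\big).
$$

Recall that $\nabla\Gamma*1_{B_r}=x/n$ in $B_r$. In particular, $w_0=g_0x/n$ in $B_1$. The density of $w_{i+1}-w_i$ is

$$
(g-g_i)1_{B_{r_i}\setminus B_{r_{i+1}}}+(g_{i+1}-g_i)1_{B_{r_{i+1}}}.
$$

Therefore

$$
|D^l(w_{i+1}-w_i)|\le Cr_i^{1-l}\sigma_1(r_i)\quad\text{in }B_{r_{i+2}},\qquad l=0,1,2. \tag{4.3}
$$

The density of $w-w_j$ is $(g-g_j)1_{B_{r_j}}$. Young's inequality and Plancherel's theorem give

$$
r_j^{-1}\langle w-w_j\rangle_{r_j}+\langle D(w-w_j)\rangle_{r_j}\le C\sigma_2(r_j).
$$

Let $\ell_j$ be the first-order Taylor polynomial of $w_j(\cdot,t)$ at $0$. Summing (4.3) with $l=2$ over $i<j$, we obtain

$$
r_j^{-1}\langle w-\ell_j\rangle_{r_{j+1}}+\langle Dw-D\ell_j\rangle_{r_{j+1}}\le Cs_j .
$$

Set $\ell=\ell_j$ for $t\in I_j$. By (4.3), on $Q_{r_j}$,

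$$
r_j^{-1}|\ell-\ell_j|+|D\ell-D\ell_j|\le C\sum_{i\ge j}\sigma_1(r_i)1_{\{t>-r_i^2\}}.
$$

This proves (4.1). The case $j=0$ gives the bound on $a^w$ and $b^w$.

To prove (4.2), let $t\in I_j$. The kernels $K$ and $K'$ have mean zero and are bounded in $L^1\cap L^2(\mathbb R^n\setminus B_1)$. Also $|g_j|+|b^w|\le C\mathcal N$. So Lemma 2.2(1) gives

$$
m_{\bar A(Dw-b^w)}(t)=\int_{B_1}K'(g-g_j)\,dy+O(\mathcal N).
$$

On $B_1$ we have $|K'|\le C\sum_{l\le j}r_l^{-n-2}1_{B_{r_l}}$, and $(|g-g_j|)_{B_{r_l}}\le C\sum_{i=l}^j\sigma_1(r_i)$. The last integral is therefore at most $C\sum_{i\le j}r_i^{-2}\sigma_1(r_i)$. Integrating in $t$ gives (4.2).

### Step 2. Localization

Since $w$ is a gradient, $u-w$ is a divergence-free weak solution with $f$ replaced by $f+ADw$. Put $Q'=Q_{3/4}$. Lemma 2.4 gives $\|Du\|_{L^2(Q')}\le C\mathcal N$. Let $v$ solve

$$
v_t=\mathbb P\operatorname{div}\Big(Dv+1_{Q'}\big(ADu+f-D(u-w)\big)\Big),\qquad v(-1)=0,
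$$

and set $z=u-w-v$.

Then $z$ is a weak solution of the classical homogeneous Stokes system in $Q'$, and $\|z\|_{L^\infty_tL^1_x(Q')}+\|Dz\|_{L^2(Q')}\le C\mathcal N$. Its curl solves the heat equation, and $\Delta z=\operatorname{div}\operatorname{curl}z$. Interior estimates for the heat equation, followed by interior estimates for the Poisson equation at each time, give

$$
|z|+|Dz|+|D^2z|+|\partial_t\operatorname{curl}z|\le C\mathcal N\quad\text{in }Q_{1/2}. \tag{4.4}
$$

Redefine $A$ to be the identity on $\Sigma\setminus Q'$, keeping $M$ for the drift of the original tensor. Then $v$ solves (2.4) with

$$
F=1_{Q'}\big(f+ADw+(A-I)Dz\big).
$$

We have $|\widetilde M-M|\le C$. By (2.1), $\delta_k\le[A-\bar A]_{\sqrt{r_k}}+C\sqrt{r_k}$, where the bracket refers to the original tensor.

### Step 3. The hypotheses of Proposition 3.3

Let $b^z(t)=Dz(0,t)$ for $t>-1/4$, and $b^z=0$ otherwise. This matrix is trace free, and $b^w=0$ if $g=0$. Choose $\bar F=\bar Ab^w+(\bar A-I)b^z$. Then $N_0\le C\mathcal N$, and in $Q'$

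$$
F^\circ=f+A^\circ(b^w+b^z)+\bar A(Dw-b^w)+A^\circ(Dw-b^w)+(A-I)(Dz-b^z). \tag{4.5}
$$

By (4.1) and (4.4), for $q=1,2$,

$$
\|F^\circ\|_{q,r_j}\le\|f\|_{q,r_j}+C\mathcal N\big(\|A^\circ\|_{q,r_j}+r_j\big)+Cs_j . \tag{4.6}
$$

In particular, $\|\phi\|_{\ell^2}\le C\mathcal N$.

We next estimate $\widetilde m$. Outside $Q_{1/2}$ we have $|K|\le C(1+|y|)^{-n-2}$, and outside $Q'$ the function $F^\circ=-\bar F$ is bounded by $C\mathcal N$. Hence changing the regions of integration outside $Q_{1/2}$ alters the drifts by functions whose $L^2(-1,0)$ norm is at most $C\mathcal N$. Up to such errors, the terms of (4.5) contribute as follows.

- The first three contribute $m_f$, $M(b^w+b^z)$ and $m_{\bar A(Dw-b^w)}$.
- The fourth contributes at most $C\mathcal N\delta_k$ in $L^1(-r_k^2,0)$, because $\|Dw-b^w\|_{L^2(Q_1,\mu)}\le C\mathcal N$.
- The fifth contributes at most $C\mathcal N\int|y|\rho^{-n-2}\,dy\le C\mathcal N|t|^{-1/2}$.

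Therefore

$$
\int_{-r_k^2}^0|\widetilde m|\le\int_{-r_k^2}^0\big(|m_f|+C\mathcal N|M|+|m_{\bar A(Dw-b^w)}|\big)+C\mathcal N(\delta_k+r_k). \tag{4.7}
$$

By (4.2), Proposition 3.3 applies with $N_1\le C\mathcal N$.

### Step 4. Conclusion

Set

$$
a=z(0,t)+a^w+a^v,\qquad b=b^z+b^w+\beta_\infty,\qquad\Omega=\operatorname{curl}z(0,0)+\beta_\infty-\beta_\infty^T .
$$

These are bounded by $C\mathcal N$. Since $\operatorname{curl}w=0$, the estimates (3.10), (4.1) and (4.4) give

$$
\mathcal E(r)\le C\Big(\varepsilon_j+s_j+\sum_{i\ge j}\sigma_1(r_i)+\mathcal Nr_j\Big)\qquad\text{for }r_{j+2}<r\le r_{j+1}. \tag{4.8}
$$

The right side tends to zero. The stated dependence of the rate follows from (3.8), (3.11), (4.2), (4.6) and (4.7). ∎

## 5. Proofs of Theorems C and D

*Proof of Theorem C.* Use the canonical references of $A$ and $f$. By (2.1)–(2.3), Theorem A applies in both cases, with constants depending only on $n,\lambda,\alpha,L_0$. We keep the notation of its proof. In particular, $|\beta|\le C\mathcal N$ and $s_j\le C\mathcal Nr_j^\alpha$. Fix $\theta\in(1/2,2^{-\alpha})$.

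In case 1, (2.3) and (4.6) give $\kappa_j\le Cr_j^\alpha$ and $\phi_j\le C\mathcal Nr_j^\alpha$. By (3.8), $T_j\le C\mathcal Nr_j^\alpha$. Summing (3.1) gives $\varepsilon_j\le C\mathcal Nr_j^\alpha$. The claim follows from (4.8).

In case 2, $\|A^\circ\|_{1,r_j}\le Cr_j^\alpha$, so boundedness gives $\kappa_j\le Cr_j^{\alpha/2}$. As before, $T_j\le C\mathcal Nr_j^{\alpha/2}$. The product $\kappa_jT_j$ in (3.4) restores the full exponent, and with (4.6) we get $d_j\le C\mathcal Nr_j^\alpha$. Hence, by (3.2) and (3.4),

$$
\|V_j\|_{1,r_j}\le C\mathcal Nr_j^{1+\alpha},\qquad|D^2Z_j|\le C\mathcal Nr_j^{\alpha-1}\ \text{ in }Q_{r_{j+1}} .
$$

Let $P_{j+1}$ be $\ell$ plus the first-order spatial Taylor polynomial of $z+Z_j$ at $0$. Its coefficients are bounded by $C\mathcal N$ for $t>-r_{j+1}^2$, and

$$
\|u-P_{j+1}\|_{1,r_{j+1}}\le C\mathcal Nr_j^{1+\alpha}.
$$

Lemma 2.1 with $(q,d)=(1,1)$ finishes the proof. ∎

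*Proof of Theorem D.* Given $z_0\in Q_{1/2}$, rescale $z_0+Q_{1/2}$ to $Q_1$ and use canonical references. Let $F$ stand for $A$ or $f$. We claim that $[F-\bar F]_1\le C\|F\|_{\mathcal D}$, and that $[F-\bar F]_r\to0$ uniformly in $z_0$.

For the $L^2(\mu)$ part this follows from (2.1) and (2.3). For the drift in case (a), use also (2.2). In case (b), $\bar F$ is bounded and $K$ has mean zero, so

$$
m_{F-\bar F}=\int_{\mathbb R^n}KF\,dy+O(\|F\|_\infty).
$$

Lemma 2.2(2) then gives

$$
\int_{-r^2}^0|m_{F-\bar F}|\le C\sum_{k\ge0}\min\{1,4^kr^2\}\|\Delta_kF\|_\infty .
$$

This proves the claim. Thus Theorem A holds at every $z_0\in Q_{1/2}$, with a common bound for $a,b,\Omega$ and a common modulus $\vartheta$ majorizing $\mathcal E$.

Let $z_1,z_2\in Q_{1/2}$ have times $t_1\le t_2$ and small parabolic distance $d$. Then $z_1+Q_d\subset z_2+Q_{2d}$, so

$$
|\Omega(z_1)-\Omega(z_2)|\le C\vartheta(2d).
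$$

By Lebesgue's theorem, $\Omega=\operatorname{curl}u$ a.e. This proves the assertion about the vorticity.

For the velocity, discard the null set of times that are exceptional for some rational $z_0$ and rational $r$. Fix a remaining time $t$ and $x\in B_{1/2}$. Choose rational points $(x_k,t_k)\to(x,t)$ with $t_k>t$. The affine approximations at these points, evaluated at time $t$, have bounded coefficients. So a subsequence converges to an affine map $\ell_x$, and

$$
\big(|u(\cdot,t)-\ell_x|^2\big)_{B_r(x)}^{1/2}\le r\vartheta(r)\qquad\text{for rational }r\le1/4 .
$$

Comparing these estimates at nearby points $x,y$, with $d=|x-y|$, gives

$$
d^{-1}|\ell_x(y)-\ell_y(y)|+|D\ell_x-D\ell_y|\le C\vartheta(3d).
$$

Hence $x\mapsto\ell_x(x)$ is $C^1$ with gradient $D\ell_x$. It equals $u(x,t)$ for a.e. $x$. This proves the remaining assertions. ∎

## 6. Proof of Theorem B

By Theorem A, statement 1 implies statements 2 and 3. We assume $\int_{-1}^0|M|=\infty$ and disprove both 2 and 3. Let $\mathbb S_0$ be the space of symmetric trace-free matrices.

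### Step 1. Symmetric matrices detect the drift

We claim that

$$
|M(t)|\le C(n)\,\big|M(t)|_{\mathbb S_0}\big| . \tag{6.1}
$$

For strain type this is clear, since $M$ kills skew matrices.

For scalar type, $\Phi P$ is a scalar multiple of $P$. By Fourier inversion, $M(t)$ lies in the span $\mathcal W$ of the maps

$$
X\mapsto(P(\xi)Xc)\otimes\xi,\qquad|\xi|=1,\ c\in\mathbb R^n .
$$

This space is finite dimensional and depends only on $n$. So it suffices to show that any $N\in\mathcal W$ vanishing on $\mathbb S_0$ is zero.

Write $(NX)_{ml}=N_{mklj}X_{kj}$ and $\tau_{lj}=N_{mmlj}/(n-1)$, summing over repeated indices. The generators are $(\delta_{mk}-\xi_m\xi_k)\xi_lc_j$. Hence every $N\in\mathcal W$ satisfies

$$
N_{mklj}=N_{kmlj},\qquad N_{mkkj}=0,\qquad N_{mklj}-N_{mlkj}=\delta_{mk}\tau_{lj}-\delta_{ml}\tau_{kj}. \tag{6.2}
$$

If $N$ vanishes on $\mathbb S_0$, then $N_{mklj}+N_{mjlk}=2\delta_{kj}\gamma_{ml}$ for some matrix $\gamma$. A tensor that is symmetric in $(m,k)$ and skew in $(k,j)$ is zero. Therefore

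$$
N_{mklj}=\delta_{kj}\gamma_{ml}+\delta_{mj}\gamma_{kl}-\delta_{mk}\gamma_{jl}.
$$

The second identity in (6.2) shows that $\gamma$ is symmetric and trace free. Thus $\tau=\frac{2-n}{n-1}\gamma$. Contracting the third identity over $k=j$ gives $(n-2)\gamma=\tau$. For $n\ge3$ these two relations force $\gamma=0$. This proves (6.1).

Consequently there is $c_0=c_0(n)\in(0,1]$ with the following property. For each compact interval $J\subset[-1,0)$ there is a measurable $H:J\to\mathbb S_0$ with $|H|\le1$ and

$$
\Big|\int_JMH\,dt\Big|\ge c_0\int_J|M|\,dt. \tag{6.3}
$$

Indeed, take $H=\operatorname{sign}(E':ME)\,E$ for suitable members $E$, $E'$ of orthonormal bases of $\mathbb S_0$ and $\mathbb R^{n\times n}$.

### Step 2. A family of solutions

Extend $A$ by the identity outside $Q_1$. For measurable $H:(-1,0)\to\mathbb S_0$ with $|H|\le1$, let $v_H$ solve (2.4) with $F=(A-I)H$. Since $H(t)x$ is a divergence-free gradient,

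$$
u_H=H(t)x+v_H
$$

is a weak solution with $f=0$ and $g=0$. By (2.5), $\|u_H\|_{L^\infty_tL^2_x(Q_1)}+\|Du_H\|_{L^2(Q_1)}\le C$. Its pressure is an $L^2$ function minus $\frac12H'(t)x\cdot x$. In particular, the pressure belongs to $L^2(Q_1)$ when $H\in C_c^\infty$.

Apply Section 3 with $\bar F=(\bar A-I)H$. Then $F^\circ=A^\circ H$, $\phi_j\le\kappa_j$, $N_0\le C$ and $\widetilde m=\widetilde MH$. Since $|\widetilde M-M|\le C$, Lemma 3.2 gives

$$
\beta'=M(\beta+H)+h_1,\qquad\int_{-r_k^2}^{-r_l^2}|h_1|\le\delta_k'(1+\beta_l^*), \tag{6.4}
$$

where $\delta_k'\to0$ independently of $H$. The value $\beta(t)$ is linear in $H$ and depends only on $H|_{(-1,t)}$.

### Step 3. A control for which $\beta_j$ diverges

Put $\zeta=c_0/48$. By (2.1), $\int_{I_j}|M|\le C\delta_j\to0$, whereas $\int|M|=\infty$. We can therefore choose successive disjoint intervals $J_m=[-r_{k_m}^2,-r_{l_m}^2]$ tending to $0$, with

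$$
\zeta\le\int_{J_m}|M|\le2\zeta,\qquad\delta'_{k_m}\le c_0\zeta/8 .
$$

Let $H_m$ be given by (6.3) on $J_m$, and let it be zero elsewhere. For this control, $\beta$ vanishes before $J_m$. By (6.4), $\beta_{l_m}^*\le3\zeta(1+\beta_{l_m}^*)$, so $\beta^*_{l_m}\le6\zeta\le1$. Using (6.4) again,

$$
|\beta_{l_m}|\ge c_0\zeta-12\zeta^2-2\delta_{k_m}'\ge c_0\zeta/2 .
$$

Now take $H=\sum_m\pm H_m$. The increment of $\beta$ across $J_m$ is a matrix determined by the earlier signs, plus or minus the increment produced by $H_m$ alone. Choosing the signs inductively, we arrange that

$$
|\beta_{l_m}-\beta_{k_m}|\ge c_0\zeta/2\qquad\text{for all }m. \tag{6.5}
$$

### Step 4. Failure of differentiability

Let $S_j(t)$ be the gradient of the $L^2(B_{r_{j+1}})$-projection of $v_H(\cdot,t)$ onto affine maps. It is continuous on $[-1,0]$. Letting $t\to0$ in (3.3) gives

$$
|S_j(0)-\beta_j|\le CT_j. \tag{6.6}
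$$

Suppose that $S_j(0)$ converges. Then $|\beta_j|\le C+CT_j$, and (3.5) gives $T_{j+1}\le\frac34T_j+C\kappa_j$ for large $j$. So $T_j\to0$. By (6.6), $\beta_j$ converges, which contradicts (6.5). Hence $S_j(0)$ does not converge.

Suppose now that $\langle u_H-a-bx\rangle_r\le r\vartheta(r)$ for some modulus $\vartheta$. Then $|S_j(t)+H(t)-b(t)|\le C\vartheta(r_{j+1})$ for a.e. $t>-r_{j+1}^2$. Subtracting two such inequalities and letting $t\to0$ gives

$$
|S_i(0)-S_j(0)|\le C\vartheta(r_{j+1})\qquad\text{for }i\ge j. \tag{6.7}
$$

This is impossible, so statement 2 fails.

If statement 3 held, then (6.7) would hold uniformly for all controls in $C_c^\infty((-1,0);\mathbb S_0)$ bounded by $1$. Our $H$ is an $L^2$ limit of such controls. By (2.5), each $S_j(0)$ depends continuously on $H\in L^2$. So (6.7) would hold for $H$ as well, and statement 3 fails. ∎

## 7. Examples

In these examples $AX=2\nu X^{\rm sym}$. The first two work equally well for $AX=\nu X$.

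**A discontinuous viscosity.** Let $\nu=1+1_E(x)$, where $E$ occupies a fraction comparable to $j^{-2}$ of $B_{r_j}$ for large $j$. Then $\omega_1(\nu;r_j)\approx j^{-2}$ and $\omega_2(\nu;r_j)\approx j^{-1}$. Corollary A′ applies, although the $L^2$-Dini condition fails at the origin.

**A viscosity that is nowhere of Dini mean oscillation.** Let

$$
\nu(x)=6+\sum_{k\ge1}k^{-5/4}\cos(2^kx_1).
$$

Consider any cube of side $2\pi2^{-j}$ with edges parallel to the axes. The terms with $k\le j$ oscillate by $O(j^{-5/4})$ on it. The remaining sum has mean zero and $L^2$ mean comparable to $j^{-3/4}$. Its $L^1$ mean is comparable to its $L^2$ mean, by Zygmund's theorem on lacunary series.

Hence $\omega_1(\nu;r_j)\approx\omega_2(\nu;r_j)\approx j^{-3/4}$ for large $j$, uniformly in the base point. This sequence is square summable but not summable. Condition (b) clearly holds. So Theorem D gives spatial $C^1$ regularity and continuous vorticity, although $\nu$ has $L^1$- or $L^2$-Dini mean oscillation at no point.

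**Radial viscosities.** Let $\nu=\nu(|x|)$ be bounded between positive constants, with $\sum_j\omega_2(\nu;r_j)^2<\infty$. Define its Gaussian means by

$$
\psi(\tau)=\big(e^{\tau\Delta}(1_{B_1}\nu)\big)(0).
$$

Here $\Phi(0,t,\xi)P=e^{-\tau(t)|\xi|^2}P$, where $\tau(t)=\int_t^0\bar\nu$ is bi-Lipschitz. For $H\in\mathbb S_0$, the mean of $(P(\xi)H\xi)\otimes\xi$ over the unit sphere is

$$
\frac Hn-\frac{2H}{n(n+2)}=\frac H{n+2}.
$$

It follows that

$$
M(t)H=\Big(\frac2{n+2}\,\psi'(\tau(t))+O(1)\Big)H .
$$

By Theorem B, *all weak solutions of the homogeneous system are differentiable at the origin if and only if $\psi$ has bounded variation near $0$.*

For instance, let $\nu=2+\omega(|x|)\sin\log|x|$ with $\omega(r)=(\log(e/r))^{-\gamma}$ and $\gamma>1/2$. If $\gamma>1$, Corollary A′ applies. For every such $\gamma$, dominated convergence gives

$$
\psi(\tau)=2+\omega(\sqrt\tau)\big(\operatorname{Im}(c\,\tau^{i/2})+o(1)\big),\qquad c=2^i\,\frac{\Gamma(\frac{n+i}2)}{\Gamma(\frac n2)}\ne0,
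$$

where $\Gamma$ now denotes Euler's function. So $\psi-2$ alternates in sign along a geometric sequence $\tau_k\to0$, with size comparable to $k^{-\gamma}$. For $1/2<\gamma\le1$, the variation of $\psi$ is therefore infinite, and this continuous viscosity admits a weak solution that is not differentiable at the origin. The Dini threshold $\gamma>1$ given by Corollary A′ is exact for this family.

## References

- [CD] J. Choi and H. Dong, *Gradient estimates for Stokes systems with Dini mean oscillation coefficients*, arXiv:1803.05560.
- [DK] H. Dong and H. Kwon, *Spatial $C^1$, $C^2$, and Schauder estimates for nonstationary Stokes equations with Dini mean oscillation coefficients*, arXiv:2412.20125.
- [DKi] H. Dong and S. Kim, *On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators*, Comm. Partial Differential Equations 42 (2017).
- [DL] R. Dong and D. Li, *Interior pointwise $C^{1,\alpha}$ estimates for Stokes systems in divergence form*, arXiv:2304.03529.
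- [DLW] R. Dong, D. Li and L. Wang, *Interior second order Hölder regularity for Stokes systems*, arXiv:2401.09841.
- [Ga] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
- [GM] V. Gutlyanskiĭ and O. Martio, *Conformality of a quasiconformal mapping at a point*, J. Anal. Math. 91 (2003).
- [MM] V. Maz'ya and R. McOwen, *Differentiability of solutions to second-order elliptic equations via dynamical systems*, arXiv:1004.1618.
- [S] J. Serrin, *On the interior regularity of weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 9 (1962).
- [W] J. Wolf, *On the local regularity of suitable weak solutions to the generalized Navier–Stokes equations*, Ann. Univ. Ferrara 61 (2015).
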